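# Rational points on semi-stable abelian varieties over $\mathbf Q$ with one bad prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $l$ be a prime. Assuming the Generalized Riemann Hypothesis for Dedekind zeta functions, we prove that all semi-stable abelian varieties over $\mathbf Q$ with good reduction outside $l$ have finite Mordell–Weil group if and only if $l$ divides the order of the Monster. For these primes we also prove that the reduction at $l$ is purely toric and that the 2-primary part of the Tate–Shafarevich group is finite. There is no restriction on the dimension, and nothing is assumed about the $L$-functions of the abelian varieties.

## 1. Introduction.

This paper determines the primes $l$ for which a semi-stable abelian variety over $\mathbf Q$ with good reduction outside $l$ can have infinitely many rational points. Mazur [7, Theorem 3] proved that the modular Jacobian $J_0(l)$ has positive rank whenever the curve $X_0(l)/w_l$ has positive genus. Ogg [10] found that this genus is zero precisely for
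$$l=2,\ 3,\ 5,\ 7,\ 11,\ 13,\ 17,\ 19,\ 23,\ 29,\ 31,\ 41,\ 47,\ 59,\ 71,$$
and observed that these are the prime divisors of the order of the Monster. We call them *Ogg's primes*. Our main result says that Mazur's examples account for all primes that occur. We write GRH for the Riemann Hypothesis for Dedekind zeta functions.

**Theorem 1.1.** *Assume GRH and let $l$ be a prime. There exists a semi-stable abelian variety over $\mathbf Q$ with good reduction outside $l$ and with infinitely many rational points if and only if $l$ is not one of Ogg's primes.*

In view of Mazur's theorem, this is a consequence of the following more precise statement.

**Theorem 1.2.** *Assume GRH. Let $l$ be one of Ogg's primes and let $A$ be a semi-stable abelian variety over $\mathbf Q$ of dimension $g$ with good reduction outside $l$. Then*

*(i) the group $A(\mathbf Q)$ is finite;*

*(ii) the 2-primary part of the Tate–Shafarevich group $Ш(A)$ has order at most $2^g$;*

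*(iii) the reduction of $A$ at $l$ is purely toric, so that $A$ has conductor $l^g$.*

For small $l$ the abelian varieties in question have been classified unconditionally. They are zero for $l\le7$ by Brumer and Kramer [2] and for $l=13$ by Schoof [11]. They are isogenous to powers of $J_0(l)$ for $l=11$ and $23$ by Schoof [11, 12], and for $l=19$ by Campagna and Goodman [4]. In [3] the same statement for $l=17$ is attributed to Schoof. In these cases part (i) follows from Mazur's results on $J_0(l)$.

We know of no such classification for $l=41$, $47$, $59$ or $71$, and we do not prove one. For these four primes the relevant root discriminant bound $4\sqrt l$ exceeds $25$, which is beyond the range of Odlyzko's unconditional estimates. GRH is used only through the table at the beginning of section 4. Mestre [8] bounded ranks in terms of conductors by another method, which requires the analytic continuation of $L(A,s)$ and the conjecture of Birch and Swinnerton-Dyer.

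Our proof is a descent along a filtration of $A[2^n]$. It extends Mazur's descent [7, Ch. I.1 and III.3], in which all simple subquotients have prime order. We control the simple subquotients by the method of Fontaine [5], in the form developed by Schoof [11]. From [11] we take the category of group schemes, the device of adjoining roots of units, and the idea of moving étale subquotients to the top of a filtration.

Each simple subquotient contributes a certain *excess* to the bound for the rank. The excess turns out to be at most zero, except for certain étale group schemes with dihedral Galois action. For $l=23$ these already appear in [12]. The main point is that, after an extension of scalars, one can filter $A[2^n]$ so that at most $g$ of them occur, however large $n$ is.

Section 2 introduces the group schemes, and section 3 contains the descent inequality. Both are unconditional and apply to every odd prime $l$. In section 4 we find the Galois modules of the simple objects, and in section 5 we bound their excess. Section 6 constructs the filtration and completes the proofs.

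## 2. Group schemes with coefficients over $\mathbf Z[\frac1l]$.

Let $l$ be an odd prime. We write $G_N$ for the absolute Galois group of a number field $N$. For each prime $p$ we fix inertia and decomposition groups $I_p\subset D_p\subset G_{\mathbf Q}$. Ramification groups and their breaks are taken in the upper numbering of [13]. Let $U$ be the closed subgroup generated by the groups $D_2^u$ with $u>1$.

Put $k=\mathbf F_{2^{12}}$ and let $O$ be its ring of Witt vectors. The field $k$ contains the roots of unity of orders 5, 7 and 9. The length of a finite $O$-module is denoted by $\operatorname{len}$.

**Definition 2.1.** Let $\underline D$ be the category of finite flat commutative group schemes $G$ over $\mathbf Z[\frac1l]$ of 2-power order, with an action of $O$, such that $(\sigma-1)^2$ kills $G(\overline{\mathbf Q})$ for all $\sigma\in I_l$.

We use the same letter for an object and for its Galois module. Zariski closure identifies the $O[G_{\mathbf Q}]$-submodules of $G$ with its closed flat $O$-stable subgroup schemes. We call these *subobjects*. Subobjects and the corresponding quotients lie in $\underline D$. An object is *simple* when its Galois module is simple. It is then killed by 2.

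If $A$ is semi-stable with good reduction outside $l$, then $A[2^n]\otimes_{\mathbf Z_2}O$ lies in $\underline D$ by Grothendieck's theorem [6, 3.5].

Let $G^0\subset G$ be the $D_2$-submodule of points of the connected component of $G$ over $\mathbf Z_2$. The group $I_2$ acts trivially on $G/G^0$. Formation of $G^0$ is exact. In particular $Y^0=Y\cap G^0$ for a subobject $Y$ of $G$. With $G^\vee$ the Cartier dual, put
$$a(G)=\operatorname{len}(G/G^0),\qquad b(G)=a(G^\vee).$$
Both functions are additive in short exact sequences. Over the strict henselization of $\mathbf Z_2$, the only group schemes of order 2 are $\mathbf Z/2\mathbf Z$ and $\mu_2$, by [14]. Therefore
$$a(G)+b(G)=\operatorname{len}G\quad\text{if $I_2$ acts on $G$ through a 2-group.}\tag{1}$$

All cohomology of group schemes is fppf cohomology. The map $H^1(\mathbf Z[\frac1l],G)\to H^1(\mathbf Q,G)$ is injective, because torsors are finite over the base. Its image is finite and consists of the classes that extend over $\mathbf Z_p$ for every $p\ne l$. We define
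$$\operatorname{Sel}(G)=\ker\big(H^1(\mathbf Z[\tfrac1l],G)\to H^1(I_l,G)\big).$$

**Definition 2.2.** The *excess* of a simple object $S$ of $\underline D$ is
$$e(S)=\dim\operatorname{Sel}(S)-\dim S(\mathbf Q)-\dim(S/S^{I_l})+\tfrac12\big(\dim S+a(S)-b(S)\big),$$
where dimensions are taken over $k$.

The next term is borrowed from Brumer and Kramer.

**Definition 2.3.** A finite Galois extension $L$ of $\mathbf Q$ is *controlled* if

- it is unramified at all finite primes other than 2 and $l$;
- its ramification index at $l$ is at most 2;
- the group $U$ acts trivially on it.

Composita and Galois subfields of controlled fields are controlled. By Fontaine's theorem [5, Théorème A], the group $U$ acts trivially on every finite flat commutative group scheme over $\mathbf Z_2$ that is killed by 2. On an object of $\underline D$ killed by 2 we have $\sigma^2=1$ for all $\sigma\in I_l$, so $I_l$ acts tamely, through a group of order at most 2. Hence *the points of an object killed by 2 generate a controlled field*.

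Let $\delta_L$ denote the root discriminant of a number field $L$. For a Galois extension of $\mathbf Q_2$ with group $\Gamma$, the 2-adic valuation of the different is
$$\int_{-1}^\infty\Big(1-\frac1{\#\Gamma^u}\Big)\,du.\tag{2}$$
So if $L$ is controlled and its wild inertia groups at 2 have order at most $w$, then
$$\delta_L<2^{2-1/w}\sqrt l<4\sqrt l.\tag{3}$$

We also use the following standard facts about a 2-adic field with ramification index $m$. The extension obtained by adjoining $\sqrt x$ has break $2m$ if $x$ has odd valuation. It has break at most $2m-1$ if $x$ is a unit, with equality if $x-1$ is a uniformizer.

## 3. A descent inequality.

**Proposition 3.1.** *Let $l$ be an odd prime and let $A$ be a semi-stable abelian variety over $\mathbf Q$ with good reduction outside $l$. Let $g$ be its dimension, $r$ its rank and $t\le g$ its toric rank at $l$. Let $S_1,\dots,S_m$ be the simple subquotients of any composition series of $A[2^n]\otimes O$ in $\underline D$. Then*
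$$n(r+g-t)+\log_2\#Ш(A)[2^n]\ \le\ \sum_{i=1}^m e(S_i).$$

**Proof.** Consider pairs $(G,W)$, where $G$ is in $\underline D$ and $W$ is an $O[D_l]$-submodule of $G^{I_l}$. As in [7, Ch. I.1], such a pair determines a quasi-finite flat separated group scheme $\mathcal G$ over $\mathbf Z$. It extends $G$, is étale over $\mathbf Z_l$, and has fibre $W$ at $l$. Put
$$\lambda(G,W)=\operatorname{len}H^1(\mathbf Z,\mathcal G)-\operatorname{len}H^0(\mathbf Z,\mathcal G).$$
A short exact sequence of pairs gives a short exact sequence of fppf sheaves. By the cohomology sequence, $\lambda$ of the middle term is at most the sum of $\lambda$ of the outer terms.

We have $H^i(\mathbf Z_l,\mathcal G)=H^i(\mathbf F_l,W)$ for $i=0,1$. Gluing sections and torsors therefore gives an exact sequence
$$\begin{aligned}0\to H^0(\mathbf Z,\mathcal G)&\to G(\mathbf Q)\oplus W^{D_l}\to G^{D_l}\to H^1(\mathbf Z,\mathcal G)\\&\to H^1(\mathbf Z[\tfrac1l],G)\oplus H^1(\mathbf F_l,W)\to H^1(\mathbf Q_l,G).\end{aligned}$$
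Let $\operatorname{Sel}(G,W)\subset\operatorname{Sel}(G)$ consist of the classes whose restriction to $D_l$ comes from $H^1(\mathbf F_l,W)$.

For a finite Galois module over $\mathbf F_l$, the groups $H^0$ and $H^1$ have the same length and $H^2$ vanishes. Moreover $H^1(\mathbf F_l,G^{I_l})$ injects into $H^1(\mathbf Q_l,G)$. So the image of $H^1(\mathbf F_l,W)$ in $H^1(\mathbf Q_l,G)$ has length $\operatorname{len}G^{D_l}-\operatorname{len}H^1(\mathbf F_l,G^{I_l}/W)$. Counting lengths in the exact sequence, we find
$$\lambda(G,W)=\operatorname{len}\operatorname{Sel}(G,W)-\operatorname{len}G(\mathbf Q)+\operatorname{len}H^1(\mathbf F_l,G^{I_l}/W).\tag{4}$$

Let $\mathcal A^0$ be the identity component of the Néron model of $A$, and let $\Phi$ be the component group at $l$. Take
$$G=A[2^n]\otimes O,\qquad W=\mathcal A^0(\mathbf Z_l^{\rm sh})[2^n]\otimes O.$$
Then $\operatorname{len}(G/W)=tn$. Since $\mathcal A^0(\mathbf Z_l^{\rm sh})$ is 2-divisible, we have $G^{I_l}/W=\Phi[2^n]\otimes O$. We estimate $\lambda(G,W)$ from both sides.

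*The lower bound.* The usual $2^n$-Selmer group of $A$ has order
$$2^{rn}\cdot\#A(\mathbf Q)[2^n]\cdot\#Ш(A)[2^n].$$
It lies in $H^1(\mathbf Z[\frac1l],A[2^n])$, because $A$ has good reduction outside $l$. It maps to $A(\mathbf Q_l)/2^n$ and from there to $\Phi(\mathbf F_l)/2^n$.

An element of the kernel of this composite is, at $l$, the Kummer class of a point of $\mathcal A^0(\mathbf Z_l)$. That point can be divided by $2^n$ in $\mathcal A^0(\mathbf Z_l^{\rm sh})$, so the element lies in $\operatorname{Sel}(G,W)$. The groups $\Phi(\mathbf F_l)/2^n$ and $H^1(\mathbf F_l,\Phi[2^n])$ have the same order. Thus (4) gives
$$\lambda(G,W)\ge rn+\log_2\#Ш(A)[2^n].$$

*The upper bound.* The composition series induces a filtration of $W$ with subquotients $W_i\subset S_i^{I_l}$. By (4),
$$\lambda(S_i,W_i)\le\dim\operatorname{Sel}(S_i)-\dim S_i(\mathbf Q)-\dim(S_i/S_i^{I_l})+\dim(S_i/W_i).$$
The numbers $\dim(S_i/W_i)$ add up to $tn$. Since $A$ and its dual are isogenous, their reductions at 2 have the same 2-rank, so $a(G)=b(G)$. Hence the numbers $\frac12(\dim S_i+a(S_i)-b(S_i))$ add up to $gn$. By subadditivity,
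$$\lambda(G,W)\le\sum_i e(S_i)+(t-g)n.$$
Comparing the two bounds gives the result. ∎

## 4. Discriminant bounds and the simple objects.

From now on we assume GRH, and $l$ is one of Ogg's primes other than 2, 3, 5, 7 and 13. By Odlyzko's GRH bounds [9, Table 1], a totally complex field of degree at least $n$ has root discriminant larger than the number $\delta(n)$ below. We have rounded the entries down.

| $n$ | 12 | 24 | 36 | 100 | 200 | 480 | 1000 | 2400 | 10000 |
|---|---|---|---|---|---|---|---|---|---|
| $\delta(n)$ | 7.4 | 10.6 | 12.5 | 19 | 22.5 | 26 | 29 | 31 | 34 |

Put $K=\mathbf Q(\sqrt{-l})$. Let $h$ be its class number, $H$ its Hilbert class field and $R$ its ray class field modulo 2. Let $F$ be the largest subextension of $R/K$ of odd degree, and put $d=[F:K]$. These degrees are listed in the next table.

The group $\operatorname{Gal}(F/K)$ is cyclic. For $l=59$ this holds because the form $3x^2+2xy+20y^2$ of discriminant $-236$ has order 9, and for the other primes it is clear. So $\Delta=\operatorname{Gal}(F/\mathbf Q)$ is dihedral of order $2d$.

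Let $E$ be the unit group of $H$ and put
$$B=\begin{cases}R&\text{if } l\equiv1\pmod4,\\ R(\sqrt E)&\text{if } l\equiv3\pmod4.\end{cases}$$
The field $B$ is controlled. Indeed, in the first case both $K/\mathbf Q$ and $R/K$ have breaks at most 1 over 2. In the second case $R$ is tame at 2 and $H$ is unramified at 2, so that square roots of units of $H$ give breaks at most 1.

The degree $[B:F]$ is a power of 2, and $B$ contains $M=\mathbf Q(i,\sqrt l)$. Since $\#(E/E^2)=2^h$, the degree of $B$ is as shown below. The last row is the bound for $[L:B]$, where $L\supset B$ is controlled, that follows from (3) and the first table.

| $l$ | 11 | 17 | 19 | 23 | 29 | 31 | 41 | 47 | 59 | 71 |
|---|---|---|---|---|---|---|---|---|---|---|
| $h$ | 1 | 4 | 1 | 3 | 6 | 3 | 8 | 5 | 3 | 7 |
| $[R:K]$ | 3 | 8 | 3 | 3 | 12 | 3 | 16 | 5 | 9 | 7 |
| $d$ | 3 | 1 | 3 | 3 | 3 | 3 | 1 | 5 | 9 | 7 |
| $[B:\mathbf Q]$ | 12 | 16 | 12 | 48 | 24 | 48 | 32 | 320 | 144 | 1792 |
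| $4\sqrt l<$ | 13.3 | 16.5 | 17.5 | 19.2 | 21.6 | 22.3 | 25.7 | 27.5 | 30.8 | 33.8 |
| $[L:B]\le$ | 8 | 6 | 8 | 4 | 8 | 4 | 14 | 3 | 16 | 5 |

**Proposition 4.1.** *If $L$ is a controlled field containing $F$, then $[L:F]$ is a power of 2.*

**Proof.** We may assume $B\subset L$. The group $\operatorname{Gal}(L/B)$ has order at most 16, so it is solvable. Suppose it is not a 2-group, and let $N$ be its smallest normal subgroup of 2-power index. Then $N$ is normal in $\operatorname{Gal}(L/\mathbf Q)$, and its abelianization is non-trivial of odd order. After replacing $L$ by a subfield, we may assume that $N$ is a non-trivial elementary abelian group of odd order. This order is 9 or a prime.

Suppose that $\#N=9$. Then $l$ is 41 or 59 and $[L:B]=9$, so $L/B$ is tame at 2.

- For $l=41$ we may take $w=4$ in (3), because $[R:H]=2$. Then $\delta_L<21.6$, while $[L:\mathbf Q]=288$.
- For $l=59$ we may take $w=8$. Then $\delta_L<28.2$, while $[L:\mathbf Q]=1296$.

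Both contradict Odlyzko's bounds.

Suppose that $\#N=q$ is prime. By the Kronecker–Weber theorem, $M$ is the largest controlled abelian field. Since $\operatorname{Aut}(N)$ is abelian, $N$ is central in $\operatorname{Gal}(L/M)$. Hence $\operatorname{Gal}(L/FM)=N\times P$ for a 2-group $P$, which is normal in $\operatorname{Gal}(L/\mathbf Q)$. The group $\operatorname{Gal}(L^P/M)$ is a central extension of a cyclic group, so it is abelian. Its order is $dq$, and $L^P/M$ is unramified outside 2. Therefore $dq$ divides the order of the ray class group of $M$ modulo 2.

Decompose the odd part of this ray class group under $\operatorname{Gal}(M/\mathbf Q)$. It is the product of the odd parts of the ray class groups modulo 2 of $K$, $\mathbf Q(i)$ and $\mathbf Q(\sqrt l)$. The first has order $d$ and the second is trivial.

The third is trivial too. The field $\mathbf Q(\sqrt l)$ has class number 1 for all our primes. Its residue fields over 2 are $\mathbf F_2$ unless $l=29$, and in that case the unit $(5+\sqrt{29})/2$ generates $\mathbf F_4^*$. So $dq$ divides $d$, which is absurd. ∎

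**Corollary 4.2.** *The Galois module of a simple object of $\underline D$ is either the trivial module $k$ or a module $V=\operatorname{Ind}_K^{\mathbf Q}\chi$, where $\chi:\operatorname{Gal}(F/K)\to k^*$ is a non-trivial character.*

**Proof.** The points of a simple object generate a controlled field. A normal 2-subgroup acts trivially on a simple module in characteristic 2. So by Proposition 4.1 the action factors through $\Delta$. The modules listed are the simple $k[\Delta]$-modules. ∎

The 2-dimensional modules $V$ are self-dual and absolutely simple. They are projective over $k[\Delta]$, being induced from a subgroup of odd order. Both $I_l$ and complex conjugation act on them through a reflection of $\Delta$. A reflection is not scalar on $V$ and fixes a line.

At the prime 2 there are four possibilities.

**(a)** $l=23$, $31$, $47$ or $71$. Here $F=H$ and $V$ is unramified at 2. We have $(2)=\mathfrak p\overline{\mathfrak p}$ in $K$. The ideal $\mathfrak p$ is not principal, so it generates the class group, which has prime order. The Frobenius eigenvalues $\chi(\mathfrak p)^{\pm1}$ are therefore distinct, and either one determines $V$.

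**(b)** $l=59$ and $\chi$ has order 3. There is one such $V$. It cuts out $H$ and is unramified at 2. Since 2 is inert in $K$, Frobenius acts as a reflection and has exactly one stable line.

**(c)** $l=11$ or $19$, or $l=59$ and $\chi$ has order 9. Here $V$ cuts out $F$, and $I_2$ acts through a group of order 3 without non-zero invariants.

**(d)** $l=29$. Here $V$ cuts out $F$, and $I_2$ acts through a reflection.

**Lemma 4.3.** *For $l=23$, $31$, $47$, $59$ and $71$, the class numbers of $F$ and $H$ are odd.*

**Proof.** An unramified quadratic extension of $F$ would have degree 12, 12, 20, 36 and 28 respectively. Its root discriminant would be $\sqrt l$ for $l\ne59$, and $2^{2/3}\sqrt{59}<12.2$ for $l=59$. Odlyzko's bounds exclude this. The statement for $H$ follows because $[F:H]$ is odd. ∎

## 5. The excess of the simple objects.

For a Galois module $V$, let $\Sigma(V)\subset H^1(\mathbf Q,V)$ consist of the classes that vanish on $U$ and on $I_p$ for every odd prime $p$. Its formation commutes with extension of scalars. For a simple object $S$ we have
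$$\operatorname{Sel}(S)\subset\Sigma(S).$$
Indeed, a class in $H^1(\mathbf Z[\frac1l],S)$ defines a finite flat extension of $\mathbf Z/2\mathbf Z$ by $S$ that is killed by 2, and Fontaine's theorem applies to it.

Let $V=\operatorname{Ind}\chi$ as above, and let $F_V$ be the field it cuts out. The group $\operatorname{Gal}(F_V/K)$ has odd order and no non-zero invariants on $V$. Hence restriction identifies $H^1(\mathbf Q,V)$ with the space of $G_{\mathbf Q}$-equivariant homomorphisms $c:G_{F_V}\to V$. If $c\in\Sigma(V)$, then the field cut out by $c$ is controlled, and it is unramified over $F_V$ outside 2.

When $\chi$ has order 3 we also use the description familiar from 2-descent on elliptic curves [1]. Let $C$ be a cubic subfield of $F_V$. Then $V=V_0\otimes k$, where $V_0$ consists of the vectors with coordinate sum zero in the permutation module $\mathbf F_2^3$, and
$$H^1(\mathbf Q,V_0)=\ker\big(\mathrm{Norm}:C^*/C^{*2}\to\mathbf Q^*/\mathbf Q^{*2}\big).\tag{5}$$
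The coordinates of the homomorphism attached to $\beta\in C^*$ are the Kummer characters of the three conjugates of $\beta$.

**Proposition 5.1.** *In cases (a) and (b) we have $\dim\Sigma(V)\le1$, and $c(I_2)$ spans $V$ for every non-zero $c\in\Sigma(V)$. In cases (c) and (d) we have $\Sigma(V)=0$.*

**Proof.** We first bound the dimension in cases (a) and (b). Suppose that $H(\sqrt\beta)/H$ is unramified outside 2 and has breaks at most 1 over 2. Then $\beta$ has even valuation everywhere, so by Lemma 4.3 it is a unit times a square. Kummer theory therefore gives
$$\Sigma(V)\subset\big((E/E^2)\otimes V\big)^{\Delta}.$$
Since $V$ is projective and self-dual, the dimension of the right side is the multiplicity of $V$ in $(E/E^2)\otimes k$. By Dirichlet's theorem, $(E\otimes\mathbf C)\oplus\mathbf C$ is the permutation representation of $\operatorname{Gal}(H/\mathbf Q)$ on the cosets of a reflection. It contains each 2-dimensional irreducible representation once. These have distinct simple reductions modulo 2, so the multiplicity is 1.

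For the remaining statements we distinguish the four cases. In the first two, note that the span of $c(I_2)$ is stable under $D_2$.

**Case (a).** Write $c=(c_1,c_2)$ according to the decomposition $V=\chi\oplus\chi^{-1}$ over $K$. Complex conjugation interchanges the components, so both are non-zero. The two summands are the only $D_2$-stable lines. If $c(I_2)$ does not span $V$, then one component, say $c_1$, vanishes on $I_2$. It is then unramified over one of the two primes of $K$ dividing 2, say $\mathfrak p$.

The image of $c_1$ is a vector space over the field $\mathbf F_w$ generated by the values of $\chi$. Here $w=4$, $16$, $8$ for $d=3$, $5$, $7$. Composing $c_1$ with a non-zero $\mathbf F_w$-linear form on its image, we obtain an extension $L/H$ of degree $w$. It is Galois over $K$ and unramified over $K$ outside $\overline{\mathfrak p}$. By (2),
$$\delta_L<2^{1-1/(2w)}\sqrt l.$$
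For $l=23$ and $31$ we get $\delta_L<10.3$ and $[L:\mathbf Q]=24$. For $l=47$ and $71$ we get $\delta_L<16.9$ and $[L:\mathbf Q]\ge112$. Both contradict Odlyzko's bounds.

**Case (b).** We may take $C=\mathbf Q(\theta)$ with $\theta^3+2\theta-1=0$, since this polynomial has discriminant $-59$. The element $\theta$ is a unit of norm 1. By (5) it defines a class $c\in\Sigma(V)$.

The polynomial has exactly one root $\theta_1$ in $\mathbf Z_2$, and $\theta_1\equiv3\pmod4$. Frobenius interchanges the other two roots, so its stable line is spanned by $(0,1,1)$. The first coordinate of $c$ is non-trivial on $I_2$, because $\mathbf Q_2(\sqrt{\theta_1})$ is ramified. So $c(I_2)$ is not contained in the stable line, and it spans $V$. By the dimension bound, $c$ generates $\Sigma(V)$.

**Case (c).** The module $V$ is a summand of $V_0\otimes k$ for a simple $\mathbf F_2[\Delta]$-module $V_0$. The order of $V_0$ is 4 for $l=11$ and $19$, and 64 for $l=59$. If $\Sigma(V)\ne0$, then $\Sigma(V_0)\ne0$. We obtain a controlled field $L$ with $\operatorname{Gal}(L/F)\cong V_0$ as a $\Delta$-module.

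Let $\mathfrak P$ be a prime of $F$ over 2. It is tame with ramification index 3. So the breaks of $L/F$ at $\mathfrak P$ are integers $j$ with $1\le j\le3$. By local class field theory, the graded piece at $j$ is an equivariant quotient of $(1+\mathfrak P^j)/(1+\mathfrak P^{j+1})$. For $j=2$ this group is represented by squares. For $j=3$ the group $I_2$ acts trivially on it, whereas $V_0$ has no non-zero subquotient with trivial action of $I_2$. So only $j=1$ can occur.

It follows that all breaks of $L/\mathbf Q$ at 2 are at most $1/3$, and we apply (2). For $l=11$ and $19$ we get $\delta_L<2^{5/4}\sqrt{19}<10.4$, while $[L:\mathbf Q]=24$. For $l=59$ we get $\delta_L<2^{4/3}\sqrt{59}<19.4$, while $[L:\mathbf Q]=1152$. Again both are impossible.

**Case (d).** We may take $C=\mathbf Q(\theta)$ with $\theta^3-\theta^2-2=0$, of discriminant $-116$. We have $2=\theta^2(\theta-1)$, where $\theta$ and $\theta-1$ have norm 2. The prime 3 is inert and the Minkowski bound is less than 4. So $C$ has class number 1.

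Let $\beta\in C^*$ represent a class in $\Sigma(V_0)$. It has even valuation at the odd primes. The completion of $C$ at $(\theta-1)$ is $\mathbf Q_2$, and the completion at $(\theta)$ is a quadratic extension of $\mathbf Q_2$ with break 1. Since the class vanishes on $U$, adjoining $\sqrt\beta$ gives a break at most 1 over each completion. Hence all valuations of $\beta$ are even, and we may take $\beta$ to be a unit of norm 1.

The units of norm 1 form an infinite cyclic group. One of them is $\eta=1+\theta+\theta^2$. Since $\eta-1$ is a uniformizer at $(\theta)$, adjoining $\sqrt\eta$ gives break 3 there. So $\eta$ represents the only non-trivial class of such units modulo squares, and this class is not in $\Sigma(V_0)$. Therefore $\Sigma(V)=0$. ∎

We call a simple object *exceptional* if it is étale and has dimension 2. Its Galois module is then of type (a) or (b).

**Corollary 5.2.** *Exceptional simple objects have excess 1. All other simple objects have excess at most 0.*

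**Proof.** A torsor under an étale group scheme over $\mathbf Z_2$ is unramified. So if the Galois module $S$ is unramified at 2, then
$$c(I_2)\subset S^0\quad\text{for all }c\in\operatorname{Sel}(S).\tag{6}$$
By (1), the last term in Definition 2.2 is then equal to $a(S)$.

Suppose that $S$ has trivial Galois module. Then $e(S)=\dim\operatorname{Sel}(S)-1+a(S)$. The space $\Sigma(k)$ is spanned by the character of $\mathbf Q(i)$, which is ramified at 2. So $\dim\operatorname{Sel}(S)\le1$, and by (6) we have $\operatorname{Sel}(S)=0$ if $a(S)=1$. Hence $e(S)\le0$.

In cases (a) and (b) we again have $e(S)=\dim\operatorname{Sel}(S)-1+a(S)$. If $a(S)=0$, this is at most 0 by Proposition 5.1. If $a(S)>0$, then $\operatorname{Sel}(S)=0$ by (6) and Proposition 5.1. The excess is then 0 for $a(S)=1$ and 1 for $a(S)=2$.

In case (c), neither $S$ nor $S^\vee$ has a non-zero quotient on which $I_2$ acts trivially, so $a(S)=b(S)=0$. In case (d), neither $S$ nor $S^\vee$ is étale, so $a(S)=b(S)=1$ by (1). In both cases $\operatorname{Sel}(S)=0$, and therefore $e(S)=0$. ∎

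## 6. Filtrations with few exceptional steps.

The number of exceptional subquotients of an object may depend on the composition series. The next proposition lets us keep it small. Step 1 of its proof is the reason for extending scalars to $O$.

**Proposition 6.1.** *Let $X$ be an object of $\underline D$ all of whose simple subobjects are exceptional. Then $X$ is killed by 2.*

**Proof.** We may assume $X\ne0$, so that $l$ is one of the primes of Lemma 4.3. Let $Y$ be the socle of the Galois module $X$. All submodules are viewed as subobjects by Zariski closure.

*Step 1. The object $Y$ is étale.*

We have $Y=\bigoplus V\otimes_kN_V$, where $V$ runs over non-isomorphic modules of type (a) or (b), and the spaces $N_V$ have trivial Galois action. Suppose $Y^0\ne0$. The eigenvalues of Frobenius at 2 lie in $k$, so $Y^0$ contains an eigenvector $y$.

Distinct modules $V$ have no eigenvalue in common, and the eigenspaces in each $V$ are lines. Hence $y=v\otimes x$ is a pure tensor in a single summand. It lies in the simple subobject $S=V\otimes x$. Then $S^0=S\cap Y^0\ne0$, contrary to the hypothesis.

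*Step 2. The submodule $X[2]$ is equal to $Y$.*

If not, choose $Y\subset Z\subset X[2]$ with $Z/Y$ simple. By Corollary 4.2, the group $G_F$ acts trivially on $Y$ and on $Z/Y$. So the points of $Z$ generate an abelian 2-extension $L$ of $F$. Since $Z$ is killed by 2, the field $L$ is controlled. As $l$ already ramifies in $F$, the extension $L/F$ is unramified outside 2.

For $\tau\in I_2\cap G_F$ we have
$$(\tau-1)Z\subset Y\cap Z^0=Y^0=0.$$
So $L/F$ is everywhere unramified, and $L=F$ by Lemma 4.3. Thus $Z$ is a $k[\Delta]$-module. Its submodule $Y$ is projective, hence injective, and so has a complement. This contradicts the fact that $Y$ is the socle.

*Step 3. We have $2X=0$.*

If not, then $2\cdot X[4]$ contains a simple submodule $V$ of $Y$. Put $Z=\{x\in X:2x\in V\}$. We have $2Z^0\subset Y\cap Z^0=0$. By Step 2 this gives $Z^0\subset Y$, and hence $Z^0=0$.

Write $Y=V\oplus Y'$ and put $T=Z/Y'$. Then $T$ is unramified outside $l$, and both $2T$ and $T/2T$ are isomorphic to $V$ as Galois modules. So $T$ is free of rank 2 over $O/4O$. We consider its determinant character.

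An endomorphism of $T$ that is not scalar modulo 2 has a cyclic vector. Its characteristic polynomial is therefore the only monic quadratic polynomial that kills it. The elements $\sigma\in I_l$ that act non-trivially on $V$ satisfy $(\sigma-1)^2=0$, so they have determinant 1. They generate $I_l$. Hence $\det T$ is unramified at every finite prime, and is trivial by Minkowski's theorem.

On the other hand, complex conjugation is not scalar on $V$ and has square 1. Its characteristic polynomial on $T$ is $x^2-1$, so its determinant is $-1$. Since $-1\ne1$ in $O/4O$, this is a contradiction. ∎

**Proof of Theorem 1.2.** For $l=2$, $3$, $5$, $7$ and $13$ we have $A=0$ by [2] and [11, Theorem 1.1]. Let $l$ be one of the other ten primes and let $n\ge1$.

We construct a composition series of $A[2^n]\otimes O$ from the bottom. As long as the remaining quotient has a simple subobject that is not exceptional, we take such a subobject as the next step. When this process stops, the remaining quotient $X$ is killed by 2, by Proposition 6.1. As an $O$-module $X$ is generated by $2g$ elements, so $\operatorname{len}X\le2g$. We complete the series in any way.

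The resulting series has at most $g$ exceptional subquotients. By Proposition 3.1 and Corollary 5.2,
$$n(r+g-t)+\log_2\#Ш(A)[2^n]\le g\qquad\text{for all }n\ge1.$$
Both $r$ and $g-t$ are non-negative. Letting $n$ grow, we find $r=0$, $t=g$ and $\#Ш(A)[2^\infty]\le2^g$. ∎

**Proof of Theorem 1.1.** If $l$ is one of Ogg's primes, apply Theorem 1.2 (i). Otherwise $X_0(l)/w_l$ has positive genus by [10], and $J_0(l)(\mathbf Q)$ is infinite by [7, Theorem 3]. The abelian variety $J_0(l)$ is semi-stable and has good reduction outside $l$. ∎
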